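\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Nef vector bundles on Fano manifolds]{Classification of nef vector bundles with small first Chern class on Fano manifolds}
\author{Claude}
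\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an $n$-dimensional Fano manifold of Picard number one and index $m$, and $\cE$ a nef vector bundle of arbitrary rank on $M$ with first Chern class $\alpha$. We prove that $\cE$ has a two-term resolution by direct sums of line bundles in each of two cases:
(1) $m-\alpha>n/2+1$;
(2) $M$ is covered by lines, $m\geq 2\alpha+2$, and $b_{2j}(M)=1$ for $j\leq 2\alpha+1$.
The bounds are sharp. This classifies, in all ranks, the Fano bundles whose second extremal ray lies over a line and has length greater than $n/2+1$. We also prove Ohno's conjecture on rays of length $n$.
\end{abstract}

\maketitle

\section{Introduction}
Let $(M,\cE)$ be a generalized polarized manifold: $M$ is a complex projective manifold of dimension $n$, and $\cE$ is an ample vector bundle of rank $r$ on it. Adjunction theory asks for the structure of the pair when $K_M+\det\cE$ fails to be ample. Answers were found for $r\geq n$ by Ye and Zhang \cite{yz}, Peternell \cite{p} and Fujita \cite{f}. The pairs with $K_M+\det\cE=0$ and $n\geq5$ were determined for $r=n-1$ by Peternell, Szurek and Wi\'sniewski \cite{psw1}, and for $r=n-2$ by Kanemitsu \cite{ka}. Ohno \cite{o1} proposed to look for a classification which does not depend on the rank. He used the nef value $\tau$ of $(M,\det\cE)$, and treated the range $\tau r\geq n-2$, $\tau\geq1$.

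The heart of these works is the case where $M$ is a Fano manifold of Picard number one and $\cE$ is a \emph{Fano bundle}, i.e., $P=\PP(\cE)$ is a Fano manifold. Then $P$ has a second extremal ray $R_1$ besides that of the projection $\pi\colon P\to M$, and one argues separately for each of the lengths $l(R_1)=n+1,\dots,n-2$. Two difficulties stand in the way of going further. The arguments use the classification of the base $M$, which is available only when its index is at least $n-2$. Moreover the hypothesis $\tau\geq1$ forces $r\leq n+1$, whereas there are indecomposable Fano bundles of much larger rank.

In this paper we determine $\cE$ without determining $M$, and with no condition on $r$ or $\tau$. We normalize $\cE$ to be nef rather than ample. Our main result is the following.

\begin{thm}\label{main}
Let $M$ be an $n$-dimensional Fano manifold with $\Pic M=\ZZ\cdot\cO(1)$ and $-K_M=\cO(m)$, $m>0$. Let $\cE$ be a nef vector bundle on $M$ with $\det\cE=\cO(\alpha)$. Suppose that one of the following holds:
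\begin{enumerate}
\item $m-\alpha>n/2+1$;
\item $M$ is covered by lines, $m\geq2\alpha+2$, and $b_{2j}(M)=1$ for $0\leq j\leq2\alpha+1$.
\end{enumerate}
Then there is an exact sequence
\begin{equation}\label{res}
0\to\bigoplus_{i=1}^{z}\cO(-a_i)\to\cO^{\oplus w}\oplus\bigoplus_{j=1}^{p}\cO(b_j)\to\cE\to0,
\end{equation}
where $z,w,p\geq0$, and the $a_i$ and $b_j$ are positive integers with $\sum a_i+\sum b_j=\alpha$.
\end{thm}

Conversely, every vector bundle with a resolution \eqref{res} is nef. If $\cO(1)$ is spanned and $w+p-z\geq n$, the cokernel of a general map as in \eqref{res} is locally free, so that all these numerical types occur.

\begin{cor}\label{fano}
Let $M$ be an $n$-dimensional projective manifold, $H$ an ample line bundle, and $\cE$ a vector bundle of rank $r\geq2$ on $M$. Suppose that $-K_P-l\pi^*H$ is nef for some rational number $l>n/2+1$. Then $M$ and $P$ are Fano manifolds, $H$ generates $\Pic M$, and a twist of $\cE$ has a resolution \eqref{res} with $\sum a_i+\sum b_j=m-l(R_1)$, where $m$ is the index of $M$.
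\end{cor}

The hypothesis of Corollary~\ref{fano} holds for every Fano bundle over a manifold of Picard number one such that $l(R_1)>n/2+1$ and $R_1$ contains a rational curve of $\pi^*H$-degree one.

\begin{cor}\label{split}
In the situation of Theorem~\ref{main}, $\cE$ is a direct sum of line bundles if its rank is less than $n$. If $\cO(1)$ is spanned, then so is $\cE$.
\end{cor}

Let us compare Theorem~\ref{main} with the earlier results on nef bundles. Peternell, Szurek and Wi\'sniewski \cite{psw2} classified them on $\PP^n$ for $\alpha\leq2$ and on hyperquadrics for $\alpha\leq1$. Ohno \cite{o2} treated $\alpha=3$ on $\PP^n$. For spanned bundles on $\PP^n$ with small $\alpha$, see Anghel, Coand\u a and Manolache \cite{acm} and the references there. Fano bundles of rank two are classified on projective spaces and hyperquadrics in \cite{apw}, and on manifolds with $H^2(M,\ZZ)\cong H^4(M,\ZZ)\cong\ZZ$ in \cite{mos}. In each of these results either $\alpha$ or the rank is fixed. In Theorem~\ref{main} the rank is arbitrary and $\alpha$ may grow linearly with $n$. Case (1) concerns every Fano manifold of large index, and assumes nothing about the sections of $\cO(1)$. Case (2) covers, for instance, the smooth complete intersections of index $m\geq2\alpha+2$ and dimension $n\geq3$, provided that $n$ is odd or $n>4\alpha+2$.

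We add three comments on the theorem. First, none of its three numerical bounds can be relaxed (Example~\ref{sharp}). Second, the proof of case (1) contains a theorem of Barth type which needs no projective embedding: $M$ has the rational cohomology of $\PP^n$ in degrees less than $2m-n$ (Proposition~\ref{barth}). Third, we do not prove that the inequality $l(R_1)>n/2+1$ by itself forces $R_1$ to lie over a line.

For $l(R_1)=n$ no such assumption is needed. The following is \cite[Conjecture~1]{o1}; it is proved in \cite{o1} when $\tau\geq1$ and $d=1$. It is a short consequence of \cite{cms}, \cite{dh}, \cite{hn} and \cite{ow}.

\begin{prop}\label{conj}
Let $\cE$ be an ample Fano bundle of rank $r\geq2$ on an $n$-dimensional Fano manifold $M$ of Picard number one. Suppose that $l(R_1)=n$, and let $d$ be the degree of the tautological line bundle on a minimal rational curve of $R_1$. Then $(M,\cE)$ is one of the following:
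\begin{enumerate}
\item $(Q^n,\cO(d)^{\oplus r})$;
\item $(\PP^n,\cO(d)^{\oplus(r-1)}\oplus\cO(d+1))$;
\item $(\PP^n,T_{\PP^n}(d-1)\oplus\cO(d)^{\oplus(r-n)})$, where $r\geq n$.
\end{enumerate}
\end{prop}

\medskip\noindent{\large\bf Notation and conventions}

\noindent
The ground field is $\mathbb{C}$, varieties are irreducible, and a manifold is a smooth variety. We write $Q^n$ for a smooth hyperquadric. Singular cohomology has rational coefficients. The bundle $\pi\colon P=\PP(\cE)\to M$ parametrizes quotient lines, and $L$ is its tautological line bundle. The length $l(R)$ of an extremal ray is the least anticanonical degree of a rational curve in $R$; a curve attaining it is called minimal. On a Fano manifold of Picard number one, $\cO(1)$ is the ample generator and $h=c_1(\cO(1))$. A \emph{line} is a rational curve of $h$-degree one. It may be singular, and restriction to a line means pull-back to its normalization.

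\section{Preliminaries and proofs of Corollaries}\label{prelim}
We first recall the inequality of Ionescu and Wi\'sniewski \cite[Theorem~1.1]{w2}. Let $\cE$ be a Fano bundle of rank $r\geq2$ on a Fano manifold $M$ of Picard number one. Let $\varphi\colon P\to N$ be the contraction of $R_1$, let $E(R_1)$ be the union of the contracted curves, and let $F$ be a component of a nontrivial fiber. Since $\pi|_F$ is finite, we have
\begin{equation}\label{iw}
l(R_1)\leq\dim F+1-\operatorname{codim}E(R_1)\leq n+1.
\end{equation}

Next we collect the vanishing theorems to be used.

\begin{lemma}\label{vanish}
Let $M$ be a Fano manifold of Picard number one and index $m$, and $\cE$ a nef bundle of rank $r$ with $\det\cE=\cO(\alpha)$.
\begin{enumerate}
\item $H^i(M,\cO(k))=0$ for $i>0$ and $k>-m$. If $-m<k<0$, this holds for all $i$.
\item $H^i(P,L^{\otimes\nu}\otimes\pi^*\cO(k))=0$ for $i>0$, $\nu>-r$ and $k>\alpha-m$. In particular $H^i(M,\cE(k))=0$ for $i>0$ and $k>\alpha-m$.
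\item $H^i(M,\cE^*(k))=0$ for $i\geq2$ and $k>\alpha-m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $-K_P=rL+(m-\alpha)\pi^*h$, and every positive combination of $L$ and $\pi^*h$ is ample. Thus (1) and (2) follow from the Kodaira vanishing theorem. The theorem of Le Potier and Sommese, in the form contained in \cite[Theorem~A]{ma}, says that $H^i(M,K_M\otimes\wedge^j\cE\otimes A)=0$ for $i>r-j$ if $\cE$ is nef and $A$ is an ample line bundle. Since $\cE^*(k)=K_M\otimes\wedge^{r-1}\cE\otimes\cO(k+m-\alpha)$, we get (3).
\end{proof}

We now derive the corollaries from Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{fano}]
Put $D=-(K_M+\det\cE+lH)/r$. By assumption $L+\pi^*D$ is nef, i.e., the $\QQ$-twisted bundle $\cE\langle D\rangle$ is nef. Hence its determinant $-K_M-lH$ is nef. So $M$ is a Fano manifold on which every curve has anticanonical degree greater than $n/2+1$. By \cite{w1} it has Picard number one. Its index satisfies $m\leq n+1<2l$, and therefore $H=\cO(1)$.

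The divisor $-K_P=r(L+\pi^*D)+l\pi^*H$ is ample. Let $C_1$ be a minimal rational curve of $R_1$. By \eqref{iw},
\[
l\,\pi^*H.C_1\leq-K_P.C_1\leq n+1<2l,
\]
so that $\pi^*H.C_1=1$. We may thus twist $\cE$ so that $L.C_1=0$. Then $L$ is nef, and $m-\alpha=-K_P.C_1\geq l$. Now Theorem~\ref{main} (1) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{split}]
By \eqref{res}, $c(\cE)=\prod(1+b_jh)/\prod(1-a_ih)$. If $z>0$, the coefficient of $h^n$ is positive, so the rank is at least $n$. The second assertion is clear from \eqref{res}.
\end{proof}

\section{An overview of the proof of Theorem~\ref{main}}\label{overview}
Until the end of \S\ref{proof}, $M$ and $\cE$ are as in Theorem~\ref{main}, and $r$ is the rank of $\cE$. Set $e=2m-n-2$. Since $m\leq n+1$, in case (1) we have
\begin{equation}\label{e}
2\alpha+1\leq e\leq m-1.
\end{equation}
By Mori's theorem, every point of $M$ lies on a rational curve of anticanonical degree at most $n+1$. In case (1) we have $n+1<2m$, so this curve is a line. Proposition~\ref{barth} will then show that, in both cases,
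\begin{equation}\label{common}
\text{$M$ is covered by lines,}\quad m\geq2\alpha+2,\quad H^{2j}(M)=\QQ h^j\ \text{ for } j\leq\alpha+1.
\end{equation}

The proof has three further steps.

In \S\ref{chern} we show that $\cE$ has the Chern character predicted by \eqref{res}. However large $r$ may be, the sections of $\cE(-1)$ along lines form a vector bundle of rank $\alpha$ on the family of lines, and we work with this bundle instead of $\cE$. This is a variant, for bundles which need not be uniform, of the Chern class method of Elencwajg, Hirschowitz and Schneider \cite{ehs}.

In \S\ref{sub} the Riemann--Roch theorem and Lemma~\ref{vanish} give a map $\cG=\bigoplus\cO(b_j)\to\cE$. We bound its degeneracy locus by means of the lines joining that locus to a general point. A similar passage from Barth's theorem to Chern classes, and then to sections, is used by Fedorov \cite{fe} for normal bundles of projective varieties of small degree.

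In \S\ref{proof} we show that $\cE/\cG$ is spanned, by recognizing the image of $\PP(\cE/\cG)$ as a projective space. The result of \S\ref{sub}, applied a second time, then splits the bundle of relations.

\section{Lemmas on chains of lines}\label{chains}
We begin with a general lemma. Its second part rests on the decomposition theorem and the relative hard Lefschetz theorem \cite[6.2.5, 6.2.10]{bbd}; we use the perverse filtration in the manner of de Cataldo and Migliorini \cite{dcm}.

\begin{lemma}\label{key}
Let $f\colon W\to B$ be a surjective morphism of projective manifolds, and $g\colon W\to M$ a morphism. Let $X$ be the image of $W$ in $B\times M$. Put $s=\dim X-\dim B$ and $\eta=g^*h$.
\begin{enumerate}
\item If $\sum_{j=0}^s\eta^jf^*\beta_j=0$ with $\beta_j\in H^*(B)$, then every $\beta_j$ is zero.
\item Let $\lambda\in H^2(B)$ and $\gamma\in H^i(B)$, where $i\leq s+1$. If $f^*\gamma=f^*\lambda\cdot a+\eta\cdot b$ for some $a,b\in H^{i-2}(W)$, then $\gamma\in\lambda\cdot H^{i-2}(B)$.
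\end{enumerate}
\end{lemma}
\begin{proof}
(1) Cutting $W$ by general very ample divisors, we may assume that $W\to X$ is generically finite. Then $f_*\eta^j$ is zero for $j<s$ and is a positive number for $j=s$. If $j$ is the largest index with $\beta_j\neq0$, multiplying by $\eta^{s-j}$ and applying $f_*$ gives a contradiction.

(2) Put $t=\dim B$ and $d=\dim X=t+s$. Let $IC_X$ be the perverse intersection complex, so that $IH^j(X)=\mathbb{H}^{j-d}(X,IC_X)$. By the decomposition theorem, $IC_X[-d]$ is a direct summand of the derived direct image of $\QQ_W$. We obtain an $H^*(X)$-linear map $H^*(W)\to IH^*(X)$ which is bijective in degree zero. Writing $\mathbf1$ for the image of $1$, we may thus assume that
\[
\gamma\cdot\mathbf1=\lambda a+\eta b,\qquad a,b\in IH^{i-2}(X).
\]

Let $K$ be the derived direct image of $IC_X$ on $B$, and let $P_k\subseteq IH^*(X)$ be the image of the hypercohomology of ${}^p\tau_{\leq k}K$. Each $P_k$ is an $H^*(B)$-submodule, and $\eta P_k\subseteq P_{k+2}$. By the decomposition theorem, the part of degree $j$ of $P_k/P_{k-1}$ is
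\[
\mathbb{H}^{j-d-k}(B,{}^p\mathcal{H}^kK).
\]
A perverse sheaf whose support has dimension $t'$ has hypercohomology only in degrees between $-t'$ and $t'$. Hence $IH^j(X)\subseteq P_{j-s}$. In particular $\mathbf1\in P_{-s}$ and $b\in P_{-1}$. Moreover $\eta$ is ample for $X\to B$, so the relative hard Lefschetz theorem shows that
\begin{equation}\label{inj}
\eta\colon P_k/P_{k-1}\to P_{k+2}/P_{k+1}\quad\text{is injective for }k\leq-1.
\end{equation}

Suppose that $\gamma\notin\lambda H^{i-2}(B)$. By Poincar\'e duality there is $\theta\in H^{2t-i}(B)$ such that $\theta\lambda=0$ and $\omega=\theta\gamma$ is the class of a point. Put $b'=\theta b\in P_{-1}\cap IH^{2t-2}(X)$. Then $\omega\cdot\mathbf1=\eta b'$. This class is not zero, because $\eta^s\omega$ has positive degree on $X$. Let $k\leq-1$ be the least integer with $b'\in P_k$. Since $\omega\cdot\mathbf1\in P_{-s}$, \eqref{inj} gives $k\leq-s-2$. Now $b'$ defines a nonzero element of
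\[
\mathbb{H}^{t-s-2-k}(B,{}^p\mathcal{H}^kK),\qquad\text{and}\qquad t-s-2-k\geq t.
\]
Therefore $k=-s-2$, and the support of ${}^p\mathcal{H}^kK$ is all of $B$. At a general point of $B$, the complex $K$ then has a nonzero ordinary cohomology sheaf in degree $k-t=-d-2$. This is impossible, since $IC_X$, and hence $K$, is concentrated in degrees $\geq-d$.
\end{proof}

Choose an irreducible component of the space of lines which covers $M$. It is projective, since its members have degree one, and it has dimension $n+m-3$, since its general member is free. Let $V$ be a desingularization of this component, $q\colon U\to V$ the universal $\PP^1$-bundle, and $\ev\colon U\to M$ the evaluation map. Set $\Lambda=U\times_VU$, with its two evaluation maps $\ev_1,\ev_2\colon\Lambda\to M$. For $\gamma\in H^*(M)$, write $\gamma_1$ and $\gamma_2$ for its two pull-backs to $\Lambda$, or to any manifold over $\Lambda$. The classes $1$ and $\ev^*h$ form a basis of $H^*(U)$ over $H^*(V)$. Hence
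\begin{equation}\label{diff}
\gamma_2-\gamma_1=(h_2-h_1)\kappa\quad\text{for some }\kappa\in H^*(V).
\end{equation}

Let $\Sigma\subseteq M\times M$ be the image of $\Lambda$. By bend-and-break, only finitely many lines pass through two distinct points. Thus $\dim\Sigma=n+m-1$. Fix $x\in M$ and define closed sets
\[
S_0=\{x\},\qquad S_{k+1}=\mathrm{pr}_2\bigl(\Sigma\cap(S_k\times M)\bigr).
\]
As $M$ has Picard number one, $S_k=M$ for large $k$ (see \cite[IV.4]{ko}).

We shall repeatedly use the following construction, which we call \emph{adding a line}. Let $W$ be a projective manifold mapping onto a subvariety $Z\subseteq M$. Let $\Gamma$ be an irreducible component of $\Sigma\cap(Z\times M)$, let $Z'=\mathrm{pr}_2(\Gamma)$, and let $B\to Z'$ be a desingularization. Some component of $W\times_{M,\ev_1}\Lambda$ maps onto $\Gamma$. Take a desingularization $W'$ of it on which $\ev_2$ lifts to a morphism $f\colon W'\to B$, and put $g=\ev_1$. Since $M\times M$ is smooth, $\dim\Gamma\geq\dim Z+m-1$. Therefore the number $s=\dim\Gamma-\dim Z'$ of Lemma~\ref{key} and the dimension of $Z'$ satisfy
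\begin{equation}\label{dims}
s\geq\dim Z+m-1-n,\qquad\dim Z'\geq m-1.
\end{equation}
Every component of $S_{k+1}$ is such a $Z'$ for some component $Z$ of $S_k$. In particular, if $Z$ is a component of $S_k$ with $k\geq1$, then $\dim Z\geq m-1$ and $s\geq e$.

\begin{lemma}\label{invariant}
Let $\gamma\in H^i(M)$, $i>0$. If $\gamma_1=\gamma_2$ on $\Lambda$, then $\gamma=0$.
\end{lemma}
\begin{proof}
Adding lines one at a time, we see that each component of $S_k$ is the image of a projective manifold on which $\gamma$ vanishes. This applies to $M$ itself, and pull-back by a surjective morphism of projective manifolds is injective.
\end{proof}

\begin{prop}\label{barth}
We have $H^i(M)=h\cdot H^{i-2}(M)$ for $0<i\leq2m-n-1$.
\end{prop}
\begin{proof}
Let $\gamma\in H^i(M)$, where $0<i\leq e+1$. We claim that each component of $S_k$ is the image of a projective manifold on which the pull-back of $\gamma$ is divisible by that of $h$.

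For $k=1$ this follows from \eqref{diff}, because $\gamma_1$ and $h_1$ vanish where $\ev_1$ is constant. Suppose that $k\geq1$, that $Z$ is a component of $S_k$, and that $\gamma=ha$ on a manifold $W$ mapping onto $Z$. Add a line. On $W'$, \eqref{diff} gives
\[
\gamma_2=h_2\kappa+h_1(a-\kappa).
\]
Since $i\leq e+1\leq s+1$, Lemma~\ref{key} (2) shows that $\gamma$ is divisible by $h$ on $B$. This proves the claim. Finally we carry out the same step with $Z=M$, $\Gamma=\Sigma$ and $B=M$.
\end{proof}

In case (1) we have $2\alpha+2\leq e+1$ by \eqref{e}. Thus \eqref{common} is established.

\section{The Chern character of $\cE$}\label{chern}
The purpose of this section is to prove the following.

\begin{prop}\label{ch}
There are an integer $w$ and positive integers $a_1,\dots,a_z$ and $b_1,\dots,b_p$, with $\sum a_i+\sum b_j=\alpha$, such that
\[
\ch(\cE)=w+\sum_{j=1}^p\exp(b_jh)-\sum_{i=1}^z\exp(-a_ih)\quad\text{in }H^*(M).
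\]
\end{prop}

Since $\cE$ is nef, $\cN=q_*\ev^*(\cE(-1))$ is a vector bundle of rank $\alpha$ on $V$, and the first direct image vanishes. We have $U=\PP(q_*\ev^*\cO(1))$. Let $\sigma_1,\sigma_2$ be the Chern classes of the rank two bundle $q_*\ev^*\cO(1)$. The Grothendieck--Riemann--Roch theorem reads
\[
\ch(\cN)=q_*\bigl(\ch(\cE)\exp(-h)\td(2h-\sigma_1)\bigr),
\]
where we omit $\ev^*$. Each $q_*h^k$ is a polynomial in $\sigma_1,\sigma_2$, and $\ch_k(\cE)\in\QQ h^k$ for $k\leq\alpha+1$ by \eqref{common}. Hence $c_1(\cN),\dots,c_\alpha(\cN)$ are polynomials in $\sigma_1,\sigma_2$.

Choose such polynomials, and substitute $\sigma_1=v+u$ and $\sigma_2=vu$ in them. We get symmetric forms $C_j(v,u)$ of degree $j$. Put
\[
C(T;v,u)=T^\alpha-C_1T^{\alpha-1}+\dots+(-1)^\alpha C_\alpha,
\]
and let $F(v,u)$ be the sum of the exponentials of the $\alpha$ roots of this polynomial in $T$. Then $F$ is a symmetric entire function, which becomes $\ch(\cN)$ when expressed in $\sigma_1,\sigma_2$. Set
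\[
\Phi(v,u)=(\exp v-\exp u)F(v,u),\qquad G(v)=\Phi(v,0).
\]

In the Grothendieck group of $U$ we can write $[\ev^*\cE]=q^*A_0+q^*A_1\cdot[\ev^*\cO(1)]$. Twisting by $\cO(-1)$ and pushing forward, we find $A_1=[\cN]$. Thus
\[
\ch(\cE)_2-\ch(\cE)_1=(\exp h_2-\exp h_1)\ch(\cN)\quad\text{on }\Lambda.
\]
The relations $h_i^2-\sigma_1h_i+\sigma_2=0$ ($i=1,2$) show that $h_2-h_1$ annihilates both $\sigma_1-h_1-h_2$ and $\sigma_2-h_1h_2$. Consequently
\begin{equation}\label{phi}
\ch(\cE)_2-\ch(\cE)_1=\Phi(h_2,h_1).
\end{equation}

\begin{lemma}\label{approx}
We have $\Phi(v,u)\equiv G(v)-G(u)$ modulo terms of degree $\geq2\alpha+2$.
\end{lemma}
\begin{proof}
Let $\Phi_k$ be the homogeneous part of degree $k$, where $1\leq k\leq2\alpha+1$.

Suppose that we are in case (2) of Theorem~\ref{main}. Then $\ch_k(\cE)=\lambda h^k$ for some $\lambda\in\QQ$, so $\Phi_k(h_2,h_1)=\lambda(h_2^k-h_1^k)$. Apply Lemma~\ref{key} (1) to $\Lambda$, with $f=\ev_2$ and $g=\ev_1$. As $k\leq m-1=s\leq n$, the monomials of degree $k$ in $h_1,h_2$ are linearly independent. Hence $\Phi_k(v,u)=\lambda(v^k-u^k)$.

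Suppose that we are in case (1). Add two lines successively, starting from the point $x$. After the first, \eqref{phi} gives $\ch_k(\cE)=\Phi_k(h,0)$. After the second, we therefore have
\[
\ch_k(\cE)_2=\Phi_k(h_1,0)+\Phi_k(h_2,h_1)\quad\text{on }W'.
\]
Write $\Phi_k(u,0)+\Phi_k(v,u)=\sum_j\lambda_ju^jv^{k-j}$. By \eqref{e} and \eqref{dims} we have $k\leq s$ and $k\leq\dim B$. Lemma~\ref{key} (1) gives $\lambda_jh^{k-j}=0$ on $B$ for $j\geq1$, and so $\lambda_j=0$. Thus $\Phi_k(u,0)+\Phi_k(v,u)$ does not depend on $u$, and it equals $\Phi_k(v,0)$.
\end{proof}

\begin{lemma}\label{exact}
We have $G(v)=\sum_{j\in\ZZ}\varepsilon_j\exp(jv)$, a finite sum with integer coefficients such that $j\varepsilon_j\geq0$ and $\sum j\varepsilon_j=\alpha$. Moreover $\Phi(v,u)=G(v)-G(u)$.
\end{lemma}
\begin{proof}
We may assume that $\alpha>0$. We use twice the fact that a solution of a linear differential equation of order $k$ with constant coefficients is zero if it vanishes to order $k$ at the origin.

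Put $c(T)=C(T;1,0)$, and let $\mu_t\geq0$ be the multiplicity of $t\in\mathbb{C}$ as a root of $c$. Then $F(v,0)=\sum\mu_t\exp(tv)$. We have
\[
F(v,u)=\frac1{2\pi i}\oint\exp(T)\frac{\partial_TC}{C}\,dT,
\]
the integral being over a large circle. Differentiating, integrating by parts and using the homogeneity of $C$, we get
\[
\partial_uF(v,0)=-\frac1{2\pi i}\oint\exp(vT)\frac{\partial_uC(T;1,0)}{c(T)}\,dT.
\]
Thus $c(D)$, where $D=d/dv$, annihilates both $F(v,0)$ and $\partial_uF(v,0)$. In particular $\partial_uF(v,0)=\sum\theta_t(v)\exp(tv)$, where the $\theta_t$ are polynomials and $\theta_t=0$ whenever $\mu_t=0$.

Note that $G'(0)=F(0,0)=\alpha$. Comparing the terms linear in $u$ in Lemma~\ref{approx}, we see that
\[
(\exp v-1)\,\partial_uF(v,0)-F(v,0)+\alpha
\]
vanishes to order $2\alpha+1$. It is annihilated by the operator $D\,c(D)\,c(D-1)$ of order $2\alpha+1$, so it is zero. This means that
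\[
\theta_{t-1}-\theta_t=\mu_t\quad\text{for all }t\neq0.
\]
Summing over a coset of $\ZZ$ other than $\ZZ$, we find that all roots of $c$ are integers. We also find
\[
\theta_j=\sum_{i>j}\mu_i\quad(j\geq0),\qquad\theta_j=-\sum_{i\leq j}\mu_i\quad(j<0).
\]
Since $\theta_j\neq0$ implies $\mu_j\neq0$, the roots of $c$ are exactly the integers $j$ with $-a\leq j<b$, for some $a,b\geq0$ with $a+b\leq\alpha$. Hence
\[
G(v)=(\exp v-1)F(v,0)=\sum_{j=-a}^b\varepsilon_j\exp(jv),\qquad\varepsilon_j=\mu_{j-1}-\mu_j.
\]

Put $\tilde F=(G(v)-G(u))/(\exp v-\exp u)$. By Lemma~\ref{approx}, $F\equiv\tilde F$ modulo terms of degree $\geq2\alpha+1$. Setting $u=v$, we get
\[
\exp(v)F(v,v)\equiv\sum_jj\varepsilon_j\exp(jv)\pmod{v^{2\alpha+1}}.
\]
The left side is a sum of $\alpha$ exponentials, and the right side has at most $a+b\leq\alpha$ nonzero terms. So the two sides are equal. It follows that $j\varepsilon_j\geq0$ and $\sum j\varepsilon_j=\alpha$.

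Finally, $(\exp(jv)-\exp(ju))/(\exp v-\exp u)$ is a sum of $|j|$ exponentials of linear forms, multiplied by the sign of $j$. Hence $\tilde F$ is a sum of exactly $\alpha$ exponentials of linear forms. These forms and the roots of $C$ have the same first $\alpha$ power sums. They therefore coincide, and $F=\tilde F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ch}]
By \eqref{phi} and Lemma~\ref{exact}, the class $\gamma=\ch(\cE)-r-G(h)$ satisfies $\gamma_1=\gamma_2$. It has no part of degree zero, so it vanishes by Lemma~\ref{invariant}. The description of $G$ in Lemma~\ref{exact} gives the formula.
\end{proof}

\section{Lemma on degeneracy loci}\label{sub}
The next lemma is applied both to $\cE$ and to a bundle which is not yet known to be nef.

\begin{lemma}\label{degeneracy}
Let $\cF$ be a vector bundle on $M$ whose restriction to every line through a general point is nef. Suppose that
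\[
\ch(\cF)=w+\sum_{j=1}^p\exp(b_jh)-\sum_{i=1}^z\exp(-a_ih),
\]
where $w$ is an integer, and the $a_i$ and $b_1\geq\dots\geq b_p$ are positive integers with $\sum a_i+\sum b_j\leq\alpha$. Suppose also that $H^i(M,\cF(-b_j))=0$ for all $i>0$ and all $j$. Then there is a homomorphism $\bigoplus_{j=1}^p\cO(b_j)\to\cF$ which is injective on the fibers outside a closed set of codimension at least $\alpha+2$.
\end{lemma}
\begin{proof}
Put $\cG_k=\bigoplus_{j\leq k}\cO(b_j)$. Suppose that a map $\cG_{k-1}\to\cF$ with the stated property has been found, and put $b=b_k$.

The sheaves $\cO(-b)$ and $\cO(-a_i-b)$, and also $\cO(b_j-b)$ for $b_j<b$, have no cohomology, by Lemma~\ref{vanish} (1) and $\alpha<m$. The Riemann--Roch theorem thus gives
\[
h^0(\cF(-b))=\chi(\cF(-b))=\sum_{j=1}^ph^0(\cO(b_j-b))>h^0(\cG_{k-1}(-b)).
\]
So there is a map $\cO(b)\to\cF$ which does not factor through $\cG_{k-1}$. The sheaf $\cF/\cG_{k-1}$ is torsion-free, because it has a locally free resolution of length one and is locally free in codimension one. Hence the resulting map $\cG_k\to\cF$ is injective as a map of sheaves.

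Assume that its degeneracy locus has a component $Y$ of codimension at most $\alpha+1$. We derive a contradiction. Take a general point $x\in M$, outside the degeneracy locus. The lines of $V$ through $x$ sweep out a set of dimension at least $m-1$. By \eqref{common} the class of $Y$ is a positive multiple of a power of $h$. So $Y$ meets that set, and the intersection has a component $Y'$ with
\[
\dim Y'\geq(m-1)-(\alpha+1)\geq\alpha.
\]
Consider the triples consisting of a line through $x$, a point of $Y'$ on it, and a one-dimensional subspace of the kernel of $\cG_k\to\cF$ at that point. Desingularizing a suitable component, we obtain a projective manifold $T\to\Lambda$ with $\ev_1(T)=\{x\}$ and $\ev_2(T)=Y'$, together with a line subbundle $\cV\subseteq\ev_2^*\cG_k$ which maps to zero in $\ev_2^*\cF$. Put $\lambda=c_1(\cV)$ and $\psi=h_2$ in $H^2(T)$. Then $\psi^\alpha\neq0$, and
\begin{equation}\label{first}
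\prod_{j\leq k}(\lambda-b_j\psi)=0.
\end{equation}

The $\PP^1$-bundle $q\colon U\times_VT\to T$ has two tautological sections $D_1$ and $D_2$, mapped to $x$ and onto $Y'$ respectively. They are disjoint. Hence $\ev^*h=D_1+q^*\psi$, and the normal bundles of $D_1$ and $D_2$ have classes $-\psi$ and $\psi$. For a vector bundle $\mathcal{B}$ on $M$, put $\cN(\mathcal{B})=Rq_*(\ev^*\mathcal{B}(-D_1))$. Its Chern character depends linearly on $\ch(\mathcal{B})$. We have $\cN(\cO)=0$ and, for $j>0$,
\[
\ch\cN(\cO(j))=\sum_{i=1}^{j}\exp(i\psi),\qquad
\ch\cN(\cO(-j))=-\sum_{i=0}^{j-1}\exp(-i\psi).
\]

On each line through $x$, both $\cG_k$ and $\cF$ are nef, and $\cG_k\to\cF$ is injective as a map of sheaves. Therefore $\cN(\cF)$ is a vector bundle and $\cN(\cG_k)$ is a subbundle of it. Let $\cQ$ be the quotient. Its rank $r'$ satisfies $r'\leq\alpha-k$. By the formulas above, its Chern roots are $u_1\psi,\dots,u_{r'}\psi$, with integers $u_i\leq b$.

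Now let $\cN'\subseteq q_*(\ev^*\cG_k(D_2-D_1))$ be the subbundle of those sections whose polar part along $D_2$ lies in $\cV$. We have
\[
0\to\cN(\cG_k)\to\cN'\to\cV\otimes\cO_{D_2}(D_2)\to0.
\]
The image in $\cF$ of such a section has no pole. We thus get a map $\cN'\to\cN(\cF)$, and it is injective on every fiber for the same reason as before. Hence $\cQ$ has a line subbundle of class $\lambda+\psi$. So $r'>0$ and
\begin{equation}\label{second}
\prod_{i=1}^{r'}\bigl(\lambda-(u_i-1)\psi\bigr)=0.
\end{equation}

Since $u_i-1<b\leq b_j$ for $j\leq k$, the left sides of \eqref{first} and \eqref{second} are coprime binary forms in $\lambda,\psi$. The ideal which they generate therefore contains every form of degree at least $k+r'-1$. As $k+r'\leq\alpha$, we get $\psi^\alpha=0$. This is the desired contradiction, and the induction on $k$ is complete.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}
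Take $w$, $a_i$ and $b_j$ as in Proposition~\ref{ch}, and put $\cG=\bigoplus_{j=1}^p\cO(b_j)$. Since $b_j\leq\alpha<m-\alpha$, Lemma~\ref{vanish} (2) allows us to apply Lemma~\ref{degeneracy} to $\cE$. We get a map $\cG\to\cE$ whose degeneracy locus $Y$ has codimension at least $\alpha+2$. If $p=r$, then $Y$ is empty or a divisor, so it is empty and $\cE\cong\cG$. We assume from now on that $p<r$. Then $w=r-p+z\geq1$.

Let $P_0\subseteq P$ be the zero scheme of the composite $\pi^*\cG\to\pi^*\cE\to L$. Each component of $P_0$ has codimension at most $p\leq\alpha$ in $P$, so none is contained in $\pi^{-1}(Y)$. Over $M\setminus Y$, the scheme $P_0$ is a projective subbundle of codimension $p$. Hence $P_0$ is an irreducible and generically reduced local complete intersection. In particular it is a variety.

The Koszul complex resolves $L^{\otimes\nu}|_{P_0}$ by the bundles
\[
\pi^*(\wedge^j\cG)\otimes L^{\otimes(\nu-j)},\qquad0\leq j\leq p.
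\]
For $\nu\geq0$ these have no higher cohomology, by Lemma~\ref{vanish} (2). It follows that $H^0(P,L)\to H^0(P_0,L)$ is surjective, and that
\[
h^0(P_0,L^{\otimes\nu})=\sum_j(-1)^j\chi(M,\wedge^j\cG\otimes S^{\nu-j}\cE).
\]
The virtual bundle on the right is the $\nu$-th symmetric power of $[\cE]-[\cG]$. Its Chern character is determined by $\ch(\cE)-\ch(\cG)=w-\sum\exp(-a_ih)$. Therefore
\[
\sum_{\nu\geq0}h^0(P_0,L^{\otimes\nu})t^\nu
=\frac{1}{(1-t)^w}\sum_{I\subseteq\{1,\dots,z\}}(-t)^{|I|}\chi\Bigl(\cO\bigl(-\textstyle\sum_{i\in I}a_i\bigr)\Bigr)
=\dfrac1{(1-t)^w},
\]
where the last equality holds because $\sum a_i<m$.

Since $L$ is nef and $L-K_P$ is ample, all sufficiently high powers of $L$ are spanned, by the Basepoint-free Theorem. Hence there are a morphism $\varphi_0\colon P_0\to N_0$ onto a projective variety, with $\varphi_{0*}\cO_{P_0}=\cO_{N_0}$, and an ample line bundle $A$ on $N_0$, such that $L|_{P_0}=\varphi_0^*A$. The series above shows that
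\[
\dim N_0=w-1,\qquad A^{w-1}=1,\qquad h^0(N_0,A)=w.
\]
A polarized variety, smooth or not, with these invariants is $(\PP^{w-1},\cO(1))$, by Kobayashi and Ochiai \cite[Theorem~1.1]{koc}. Thus $L|_{P_0}$ is spanned by $w$ sections. Lift them to $H^0(P,L)=H^0(M,\cE)$. By the definition of $P_0$, the resulting map $\cO^{\oplus w}\oplus\cG\to\cE$ is surjective. We have obtained an exact sequence of vector bundles
\begin{equation}\label{kernel}
0\to\cK\to\cO^{\oplus w}\oplus\cG\to\cE\to0,
\end{equation}
in which $\cK$ has rank $z$ and $\ch(\cK^*)=\sum\exp(a_ih)$.

It remains to split $\cK$. The map $\cO^{\oplus w}\to\cK^*$ is surjective outside $Y$. So $\cK^*$ is nef on every line through a point of $M\setminus Y$. Since $a_i+b_j\leq\alpha<m$, the bundles $\cO(-a_i)$ and $\cG^*(-a_i)$ have no cohomology. The dual of \eqref{kernel} and Lemma~\ref{vanish} (3) now give
\[
H^k(M,\cK^*(-a_i))\cong H^{k+1}(M,\cE^*(-a_i))=0\quad\text{for }k>0.
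\]
Lemma~\ref{degeneracy}, applied to $\cK^*$, yields a map $\bigoplus\cO(a_i)\to\cK^*$ between bundles of the same rank which is an isomorphism in codimension one. It is therefore an isomorphism, and \eqref{kernel} is the required resolution. \qed

\medskip
We close the section by showing that the bounds are sharp.

\begin{ex}\label{sharp}
Each of the following bundles is spanned, has $\alpha=1$ and $c_2\neq0$, and has rank less than $n$. So it does not split, and by the proof of Corollary~\ref{split} it has no resolution \eqref{res}. In each case $M$ is covered by lines.
\begin{enumerate}
\item The dual of the tautological subbundle on the Grassmannian $G(2,k)$, $k\geq4$. Here $n=2k-4$ and $m=k$, so $m-\alpha=n/2+1$.
\item The spanned spinor bundle on $Q^3$. Here $b_2=b_4=b_6=1$, but $m=2\alpha+1$.
\item The dual of the tautological subbundle on the Lagrangian Grassmannian $LG(3,6)$. Here $m=2\alpha+2$ and $b_2=b_4=1$, but $b_6=2$.
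\end{enumerate}
\end{ex}

\section{The case $l(R_1)=n$}
In this section we prove Proposition~\ref{conj}. Let $\varphi\colon P\to N$ be the contraction of $R_1$.

Suppose first that $\varphi$ has an $n$-dimensional fiber. We compare the extremal rays of $P$ and $M$ as in \cite{psw1} and \cite[\S9]{o1}. Let $C\subseteq M$ be a rational curve, and let $\bigoplus\cO(d_i)$, $d_1\leq\dots\leq d_r$, be the pull-back of $\cE$ to its normalization. The $n$-dimensional fiber maps onto $M$. So the nef class which vanishes on $R_1$ is not ample on $\PP(\bigoplus\cO(d_i))$, and the section $\tilde C$ given by the quotient $\cO(d_1)$ belongs to $R_1$. Hence
\[
n\leq-K_P.\tilde C=-K_M.C-\sum_i(d_i-d_1).
\]
A Fano manifold on which every rational curve has anticanonical degree at least $n$ is $\PP^n$ or $Q^n$, by \cite{cms} and \cite{dh}. Take $C$ to be any line. Then $\pi^*h.\tilde C=1$, so $\tilde C$ is minimal in $R_1$. Thus $d_1=d$ and $\sum(d_i-d)=m-n$, and $\cE(-d)$ is nef.

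If $M=Q^n$, then $c_1(\cE(-d))=0$, and $\cE(-d)$ is trivial by Theorem~\ref{main} (2). This is (1) of the proposition. If $M=\PP^n$, then $\cE(-d)$ is uniform of type $(0,\dots,0,1)$. Such a bundle is $\cO^{\oplus(r-1)}\oplus\cO(1)$ or $T_{\PP^n}(-1)\oplus\cO^{\oplus(r-n)}$ (see \cite[Theorem~2.3]{o1} and the references there). These are (2) and (3).

Suppose next that $\varphi$ has no $n$-dimensional fiber. Then $n\geq2$. By \eqref{iw}, $\varphi$ is of fiber type and all its fibers have dimension $n-1$. An equidimensional elementary contraction of fiber type whose length exceeds the fiber dimension by one is a projective bundle, by H\"oring and Novelli \cite[Theorem~1.3]{hn}. So $P$ has two projective bundle structures, and $\dim M+\dim N=\dim P+1$. In this situation Occhetta and Wi\'sniewski \cite[Theorem~2]{ow} show that either $M=\PP^n$ and $P=\PP(T_{\PP^n})$, or $M$ is a projective bundle over a curve. The latter is excluded, since $n\geq2$ and $M$ has Picard number one. Therefore $\cE\cong T_{\PP^n}(d-1)$, which is (3) with $r=n$. \qed

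\end{document}
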